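\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Cal}{\textup{Cal}}
\newcommand{\Ber}{\textup{Ber}}
\newcommand{\Gain}{\operatorname{Gain}}
\newcommand{\Adv}{\operatorname{Adv}^{\mathrm{prod}}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}

\title{A Bijective Proof that Sequential Calibration Measures\\ Cannot Be Exactly Truthful}
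\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A calibration measure scores a sequence of probability reports against the realized outcomes. It is truthful if honest reporting minimizes the expected score. \citet{gokul} proved by a hybrid argument that no measure for sequential binary prediction is truthful, complete and sound, even when outcomes are independent. We give a simpler proof of their theorem, in its full finite-sample form, from a single bijection. We describe one random prediction problem and one misreporting rule, neither depending on the measure. The expected gain of the rule equals a positive multiple of the gap by which the measure separates a miscalibrated distribution from a calibrated one. The same identity improves their lower bound on the gain from misreporting, and the improved constant is optimal at every horizon.
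\end{abstract}

\tableofcontents

\section{Introduction}

A predictor is calibrated if its reports match observed frequencies: among the rounds in which it reports $p$, about a $p$ fraction of the outcomes are $1$ \citep{dawid}. A \emph{calibration measure} turns a transcript of reports and outcomes into a numerical error. Such a measure should be \emph{complete}, giving vanishing error to calibrated data, and \emph{sound}, giving non-vanishing error to miscalibrated data. If predictors are judged by it, it should also be \emph{truthful}, so that a predictor who knows the true probabilities does best by reporting them.

Truthfulness is delicate in sequential prediction, because later reports can be used to offset earlier bad luck.

\begin{example}[\protect\citep{sidestep,haghtalab}]
There are three rounds. The first outcome is a fair coin, the second is certainly $0$, and the third is certainly $1$. The truthful reports are $1/2,0,1$, and the observed frequency at report $1/2$ is then $0$ or $1$. A strategic predictor looks at the coin and reports $1/2$ once more, in the later round whose outcome is opposite to the coin. Its transcript is always perfectly calibrated.
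\end{example}

\citet{haghtalab} designed a measure that is truthful up to a constant factor. \citet{gokul} then showed that no complete and sound measure is exactly truthful. This paper gives a simpler proof of that impossibility.

\subsection{Our Contributions}

Our first contribution is the proof, in Section~\ref{sec:impossibility}, of the main theorem of \citet[Theorem~4.1 and Corollary~4.2]{gokul}. The hypotheses and conclusions are unchanged. In particular, truthfulness is assumed only for independent outcomes, and the measure need not be symmetric, continuous or bounded. The proof uses no earlier result.

The original proof searches the given measure for a profitable deviation. It builds $T+1$ hybrid distributions and selects an adjacent pair. It expresses their difference through conditional continuation errors and selects a prefix. It then embeds that prefix in a prediction problem and computes the probability of reaching it. We replace all of these steps with one symmetry. The prediction problem is drawn at random so that a $1$ that occurs by chance and a $1$ that was certain are equally likely. Misreporting the second as the first then preserves probability, and the gain can be read off by cancellation.

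Our second contribution, in Section~\ref{sec:quantitative}, comes from the fact that the cancellation is exact. For the pair of test distributions with parameter $q$, the largest gain from misreporting is at least $1/((1+q)^T-1)$ times the distinguishing gap. The earlier factor was $(1-q)^{T-1}/(qT)$ \citep[Theorem~5.1]{gokul}. We show that the new factor cannot be improved for any $T$ or $q$.

\subsection{Related Work}

\paragraph{Truthfulness.}
\citet{haghtalab} introduced truthfulness of calibration measures, building on the observation that predictors can repair past errors \citep{sidestep}. \citet{qiaozhao} study it for decision-theoretic measures. When all reports are made before any outcome is seen, exactly truthful measures do exist \citep{hartline,lu}.

\paragraph{Impossibility of truthfulness.}
The closest work is \citet{gokul}, and theirs is the only earlier proof we know for independent outcomes. We take from them the two test distributions and the deviation, which is to report $q$ in a certain round after a rare history. Indeed, the strategy that their argument selects is one of our strategies $S^p$, and our identity can also be derived by summing their local comparisons with suitable weights. What is new is the random prediction problem, the bijection that replaces the hybrid argument, and the optimal constant.

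Their appendix proves a separate impossibility result, which assumes truthfulness for correlated outcomes and tests only constant predictors. They also describe two manuscripts of Dewasurendra on that variant, which we know only through their description. We do not treat the variant, nor their constructions of approximately truthful measures.

\paragraph{Techniques.}
Cancellation by a weight-preserving bijection is a standard combinatorial device. Our bijection moves the boundary between two letters by one place, as in a step along a symmetric chain of \citet{greene}. The extremal measure in Proposition~\ref{prop:optimal} is a test supermartingale in the style of \citet{ville}.

\section{Technical Overview}

Fix $q\in(0,1)$. Only three report--outcome pairs occur in the proof:
\[
\la=(q,0),\qquad \lb=(q,1),\qquad \lc=(1,1).
\]
Thus $\lb$ is a $1$ that came \emph{by chance} and $\lc$ is a $1$ that was \emph{certain}. A transcript is a word in these letters. The calibrated test distribution uses only $\la$ and $\lb$, and the miscalibrated one uses only $\la$ and $\lc$. A predictor can always disguise a $\lc$ as a $\lb$ by reporting $q$ in a certain round.

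\paragraph{Warm-Up Example: Two Rounds.}
Let $T=2$ and $q=1/2$. Make each round, independently, a certain $1$ with probability $1/3$ and a fair coin otherwise, and tell the predictor which it is. The truthful transcript is then uniform over the nine words. Let the predictor disguise its last $\lc$, unless a $\lb$ has already occurred. This changes four words:
\[
\la\lc\mapsto\la\lb,\qquad
\lc\la\mapsto\lb\la,\qquad
\lc\lc\mapsto\lc\lb,\qquad
\lc\lb\mapsto\lb\lb.
\]
Write $[w]$ for the error assigned to the word $w$. The two occurrences of $\lc\lb$ cancel, so after adding and subtracting $[\la\la]$ the expected gain is
\[
\tfrac19\bigl([\la\la]+[\la\lc]+[\lc\la]+[\lc\lc]\bigr)
-\tfrac19\bigl([\la\la]+[\la\lb]+[\lb\la]+[\lb\lb]\bigr).
\]
This is $4/9$ times the difference between the expected errors of the miscalibrated and the calibrated distribution.

\paragraph{Bijection: General Case.}
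The same rule works for all $T$ and $q$, once the chance of a certain round is set so that $\lb$ and $\lc$ are equally likely. Every word that contains both $\lb$ and $\lc$ is then exactly as likely under misreporting as under truthful reporting. The remaining words make up the two test distributions.

\section{Preliminaries}

The definitions are those of \citet{gokul}. We write $\delta_z$ for the point mass at $z$, and $\E[X;A]$ for the expectation of $X$ times the indicator of the event $A$.

\subsection{Sequential Prediction}

The outcomes are $Y=(Y_1,\ldots,Y_T)\in\{0,1\}^T$. Under the \emph{product distribution} with mean vector $p\in[0,1]^T$, they are independent with $Y_t\sim\Ber(p_t)$, and we write $Y\sim p$. The predictor knows $p$ and sees the outcomes one at a time.

\begin{definition}[Prediction strategy]
A strategy $S$ consists of maps $S_t:\{0,1\}^{t-1}\to[0,1]$ for $1\le t\le T$, which may depend on $p$. Its reports are $S(Y)=(S_t(Y_1,\ldots,Y_{t-1}))_{t\le T}$. The \emph{truthful} strategy reports $p_t$ in round $t$.
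\end{definition}

\subsection{Calibration Measures, Completeness and Soundness}

\begin{definition}[Calibration measure]
A calibration measure at horizon $T$ is any function $\Cal_T:[0,1]^T\times\{0,1\}^T\to\R_{\ge0}$. We write $\Cal_T(Z)$ for $\Cal_T(r,y)$ when $Z=((r_t,y_t))_{t\le T}$ is the corresponding transcript.
\end{definition}

A distribution $\cD$ of a report--outcome pair $(R,B)$ is \emph{calibrated} if $\E[B\mid R]=R$ almost surely, and \emph{miscalibrated} otherwise. The law of a transcript of $T$ independent pairs from $\cD$ is denoted $\cD^T$.

\begin{definition}[Completeness and soundness]
A sequence $(\Cal_T)_{T\ge1}$ is \emph{complete} if $\E_{Z\sim\cD^T}[\Cal_T(Z)]\to0$ for each calibrated $\cD$. It is \emph{sound} if $\liminf_{T\to\infty}\E_{Z\sim\cD^T}[\Cal_T(Z)]>0$ for each miscalibrated $\cD$.
\end{definition}

\subsection{Truthfulness}

The gain of a strategy $S$ over truthful reporting is
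\[
\Gain(p,S):=\E_{Y\sim p}\bigl[\Cal_T(p,Y)-\Cal_T(S(Y),Y)\bigr].
\]

\begin{definition}[Truthfulness]
$\Cal_T$ is \emph{truthful for product distributions} if $\Gain(p,S)\le0$ for all $p\in[0,1]^T$ and all strategies $S$.
\end{definition}

Truthfulness for all joint outcome distributions is a stronger requirement, so the impossibility below applies to it as well.

\section{Product-Distribution Impossibility}
\label{sec:impossibility}

For $q\in(0,1)$, the two test distributions are
\[
\cD_q=(1-q)\delta_{(q,0)}+q\delta_{(q,1)}
\qquad\text{and}\qquad
\cD'_q=(1-q)\delta_{(q,0)}+q\delta_{(1,1)}.
\]
The first is calibrated. The second is not, since the report $q$ is always followed by the outcome $0$. The \emph{distinguishing gap} of $\Cal_T$ is
\[
\Delta_T(q):=\E_{Z\sim(\cD'_q)^T}[\Cal_T(Z)]-\E_{Z\sim\cD_q^T}[\Cal_T(Z)].
\]

\begin{theorem}[Finite-sample impossibility]
\label{thm:main}
Let $T\ge1$ and $q\in(0,1)$. If a calibration measure $\Cal_T$ has $\Delta_T(q)>0$, then there are a mean vector $p$ and a strategy $S$ with $\Gain(p,S)>0$.
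\end{theorem}

\begin{proof}
Let $\la=(q,0)$, $\lb=(q,1)$ and $\lc=(1,1)$. Draw $p_1,\ldots,p_T$ independently, each equal to $1$ with probability $q/(1+q)$ and to $q$ otherwise, and then draw $Y\sim p$. The truthful transcript $Z$ is a word with independent letters $Z_t=(p_t,Y_t)$, and
\begin{equation}
\label{eq:letters}
\Pr[Z_t=\la]=\frac{1-q}{1+q},
\qquad
\Pr[Z_t=\lb]=\Pr[Z_t=\lc]=\frac{q}{1+q}.
\end{equation}
Let $S^p$ report truthfully with one exception: in the last round with $p_t=1$, if there is one, it reports $q$ provided that no $\lb$ has occurred so far. This rule uses only $p$ and past outcomes.

Call a word \emph{sorted} if no $\lb$ comes before a $\lc$. If $Z$ is sorted and has a $\lc$, then $S^p$ turns the last $\lc$ into a $\lb$. Otherwise it changes nothing. This operation is a bijection from the sorted words that have a $\lc$ to the sorted words that have a $\lb$, whose inverse turns the first $\lb$ into a $\lc$. By \eqref{eq:letters}, it preserves the probability of each word. Hence
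\begin{align}
\E_p[\Gain(p,S^p)]
&=\E[\Cal_T(Z);\,Z\text{ is sorted and has a }\lc]
 -\E[\Cal_T(Z);\,Z\text{ is sorted and has a }\lb]\notag\\
&=\E[\Cal_T(Z);\,Z\text{ has no }\lb]
 -\E[\Cal_T(Z);\,Z\text{ has no }\lc]\notag\\
&=(1+q)^{-T}\Delta_T(q).
\label{eq:identity}
\end{align}
The second line holds because the two events in the first line are the complements, among sorted words, of ``no $\lc$'' and ``no $\lb$'', and words of these two kinds are always sorted. The third line holds because, by \eqref{eq:letters}, the events ``no $\lb$'' and ``no $\lc$'' each have probability $(1+q)^{-T}$, and given them $Z$ has law $(\cD'_q)^T$ and $\cD_q^T$, respectively.

If $\Delta_T(q)>0$, then \eqref{eq:identity} is positive, so $\Gain(p,S^p)>0$ for some $p$.
\end{proof}

Completeness and soundness supply the positive gap.

\begin{corollary}[No complete and sound measure is truthful]
\label{cor:main}
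If $(\Cal_T)_{T\ge1}$ is complete and sound, then for all sufficiently large $T$ the measure $\Cal_T$ is not truthful for product distributions.
\end{corollary}

\begin{proof}
Fix $q\in(0,1)$. Completeness for $\cD_q$ and soundness for $\cD'_q$ give $\liminf_{T\to\infty}\Delta_T(q)>0$. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Quantitative Lower Bounds from Impossibility}
\label{sec:quantitative}

The impossibility proof is now complete. This section records what else follows from \eqref{eq:identity}, which holds whatever the sign of $\Delta_T(q)$. Define the strategic advantage
\[
\Adv_T(\Cal):=\sup_{p,S}\Gain(p,S).
\]
It is non-negative, because the truthful strategy has gain zero.

\begin{theorem}[Quantitative lower bound]
\label{thm:quantitative}
For every $T\ge1$, every $q\in(0,1)$ and every calibration measure $\Cal_T$,
\[
\Adv_T(\Cal)\ge\frac{\Delta_T(q)}{(1+q)^T-1}.
\]
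\end{theorem}

\begin{proof}
With probability $(1+q)^{-T}$ the random vector $p$ is $(q,\ldots,q)$, and then $S^p$ is truthful and gains nothing. So the left side of \eqref{eq:identity} is at most $(1-(1+q)^{-T})\Adv_T(\Cal)$. Multiply by $(1+q)^T$.
\end{proof}

This implies Theorem~5.1 of \citet{gokul}, because
\[
(1+q)^T-1=q\sum_{k=0}^{T-1}(1+q)^k\le\frac{qT}{(1-q)^{T-1}}.
\]
For $q=1/2$, the factor improves from $2^{2-T}/T$ to more than $(2/3)^T$. No further improvement is possible.

\begin{proposition}[Optimality]
\label{prop:optimal}
For every $T\ge1$ and $q\in(0,1)$, there is a calibration measure with $\Adv_T(\Cal)=1$ and $\Delta_T(q)=(1+q)^T-1$.
\end{proposition}

\begin{proof}
Let $\ell(q,0)=1/(1-q)$ and $\ell(1,1)=1$, and let $\ell$ vanish on all other pairs. Put $\Cal_T(r,y)=\prod_{t=1}^T\ell(r_t,y_t)$. The mean of $\ell$ is $1+q$ under $\cD'_q$ and $1$ under $\cD_q$, so $\Delta_T(q)=(1+q)^T-1$.

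For $Y_t\sim\Ber(p_t)$, the mean of $\ell(p_t,Y_t)$ is $1$ if $p_t\in\{q,1\}$ and $0$ otherwise. Truthful reporting therefore has expected error at most $1$ under every product distribution. As $\Cal_T\ge0$, no strategy gains more than $1$. Theorem~\ref{thm:quantitative} gives the reverse inequality.
\end{proof}

We also recover the asymptotic bound of \citet[Corollary~5.2]{gokul}.

\begin{corollary}[The advantage does not decay exponentially]
If $(\Cal_T)_{T\ge1}$ is complete and sound and $\rho\in(0,1)$, then $\Adv_T(\Cal)\ge\rho^T$ for all sufficiently large $T$.
\end{corollary}

\begin{proof}
Choose $q\in(0,1)$ with $(1+q)\rho<1$. As in Corollary~\ref{cor:main}, $\liminf_{T\to\infty}\Delta_T(q)>0$, so eventually $\Delta_T(q)\ge((1+q)\rho)^T$. Apply Theorem~\ref{thm:quantitative}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} tests one deviation on each of the $2^T-1$ vectors $p\in\{q,1\}^T$ that contain a $1$. None of these vectors can be omitted from any proof of that theorem. Given such a $p$, let $\Cal_T$ be the indicator of the word that has $\lc$ where $p_t=1$ and $\la$ elsewhere. This word has positive probability under $(\cD'_q)^T$ and probability zero under $\cD_q^T$, so $\Delta_T(q)>0$. Yet under every mean vector other than $p$, truthful reporting has error zero and cannot be beaten.
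\end{remark}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system.

\end{document}
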